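\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Contagious Sets at Every Level of Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $r$-neighbor bootstrap percolation some vertices of a graph are seeded, and from then on every vertex with $r$ active neighbors becomes active. Let $m(G,r)$ be the least number of seeds that activate all of $G$, and let $\rho=r/(r-1)$.

We determine, up to a logarithmic factor, how large $m(G,r)$ can be for a given degree and a given amount of expansion. Every $n$-vertex graph with minimum degree $d$ and edge expansion $h\ge1$ satisfies
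\[
m(G,r)=O\Big(\frac{n}{d^{\rho}}+\frac{n}{d\,h^{\rho}}+\log^2 d\Big),
\]
and throughout the range of $h$ there are regular graphs that come within a factor $O(\log d)$ of this bound. The tradeoff thus has a transition at $h=d^{1/r}$. Coja-Oghlan, Feige, Krivelevich and Reichman conjectured that a spectral gap of $\Omega(d)$ forces $m(G,2)=O(n/d^2)$. For $n\ge d^2\log^2d$ we find that a gap of $\sqrt d$ already does, and that the exponent $1/2$ cannot be lowered.

We also identify the obstruction. Up to a factor $O(\log^2 d)$, the quantity $n/d$ in the second term can be replaced by the number of disjoint dense subgraphs of $G$. This reduces the extremal problem for graphs with any forbidden subgraph to the corresponding Tur\'an problem.
\end{abstract}

\tableofcontents

\section{Introduction}

Bootstrap percolation is a basic model of a cascade in a network. It originates in statistical physics \cite{CLR}, and it is one of the threshold models used to describe the spread of influence \cite{KKT}. Fix an integer threshold $r\ge2$ and a graph $G=(V,E)$ on $n$ vertices. Starting from a set $A_0=S$ of \emph{seeds}, let
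\[
A_{t+1}=A_t\cup\{v:\ |N(v)\cap A_t|\ge r\}.
\]
The vertices of $\cl S=\bigcup_tA_t$ are said to be \emph{activated} by $S$.

\begin{definition}
A set $S$ is \emph{contagious} if $\cl S=V$. We write $m(G,r)$ for the size of a smallest contagious set.
\end{definition}

If $G$ has minimum degree $d$, then $m(G,r)\le rn/(d+1)$ \cite{ABW,Rei}, with equality for disjoint cliques. A random graph of degree $d$ needs far fewer seeds, about $n/d^{\rho}$ \cite{BP,JLTV,FKR}, where throughout the paper
\[
\rho=\frac r{r-1}.
\]
This paper describes what happens between these two extremes.

\subsection{Contagious sets and expansion: motivation}

Coja-Oghlan, Feige, Krivelevich and Reichman \cite{CFKR} asked how $m(G,r)$ depends on the expansion of a $d$-regular graph. They measured global expansion by $\lambda(G)$, the largest absolute value of a nontrivial adjacency eigenvalue, and local expansion by the girth. They proved $m(G,r)=O(n/d^\rho)$ when $\lambda(G)=O(\sqrt d)$, and also when the girth is $\Omega(\log\log d)$. For $r=2$ they conjectured that the same bound holds whenever the spectral gap $d-\lambda(G)$ is $\Omega(d)$, and whenever $G$ has no 4-cycles.

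The first conjecture concerns only the top of the range of possible gaps. The underlying question is how much expansion is really needed, and what is lost when there is less. The bounds of \cite{CFKR} deteriorate as the gap shrinks. Once it is as small as $\sqrt d$, none of their spectral bounds improves on the estimate $O(n/d)$ that holds for all graphs. We show that for $r=2$ this is in fact the point at which a graph becomes as easy to activate as a random one, up to a logarithmic factor.

\subsection{Our results}

The threshold $r$ is fixed, implicit constants may depend on it, and $\log$ is to base 2. The \emph{edge expansion} of $G$ is
\[
h(G)=\min_{0<|B|\le n/2}\frac{e(B,V\setminus B)}{|B|}.
\]
A $d$-regular graph has $h(G)\ge(d-\lambda_2)/2$, where $\lambda_2\le\lambda(G)$ is its second eigenvalue. Our upper bounds do not need regularity.

\begin{theorem}\label{thm:main}
Let $G$ have minimum degree at least $d\ge2$, and let $h(G)\ge h\ge0$. Then
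\[
m(G,r)=O\Big(\frac n{d^\rho}+\frac n{d\,(1+h)^\rho}+\log^2d\Big).
\]
Given $d$ and $h$, a contagious set of this size can be found in expected polynomial time.
\end{theorem}

The first two terms are of the same order when $h=d^{1/r}$.

\begin{corollary}\label{cor:gap}
If $G$ is $d$-regular, $\lambda_2\le d-d^{1/r}$ and $n\ge d^\rho\log^2d$, then $m(G,r)=O(n/d^\rho)$.
\end{corollary}

For such $n$, the first conjecture of \cite{CFKR} therefore holds with gap $\sqrt d$ in place of $\Omega(d)$.

Our second theorem explains where the middle term comes from. Given $d$, call a subgraph of $G$ a \emph{cluster} if its minimum degree is at least $cd$, where $c=2^{-26}$. (We do not optimize constants.) Let $\nu$ be the maximum number of vertex-disjoint clusters. Always $\nu=O(n/d)$, and local expansion makes $\nu$ much smaller.

\begin{theorem}\label{thm:clusters}
Let $G$ have minimum degree at least $d\ge2$, and let $h(G)\ge h\ge0$. Then
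\[
m(G,r)=O\Big(\frac n{d^\rho}+\Big(1+\frac{\nu}{(1+h)^\rho}\Big)\log^2d\Big).
\]
\end{theorem}

Ignoring logarithms, $G$ costs no more than a random graph of degree $d$ on its vertices plus a random graph of degree $h$ on its clusters. Both costs can occur, for all values of the parameters.

\begin{theorem}\label{thm:lower}
Let $d$ be a sufficiently large integer, $0\le h\le d/10$ and $L\ge d$. There are arbitrarily large $d$-regular graphs $G$ with $d-\lambda(G)\ge2h$ (hence $h(G)\ge h$), with $\nu\le n/L$, and with
\[
m(G,r)=\Omega\Big(\frac n{d^\rho\log d}+\frac{n/L}{(1+h)^\rho\log(2+h)}\Big).
\]
\end{theorem}

The case $L=d$ shows that Theorem~\ref{thm:main} is tight up to a factor $O(\log d)$, and that the exponent $1/r$ in Corollary~\ref{cor:gap} is optimal. For general $L$ it shows that Theorem~\ref{thm:clusters} is tight up to a factor $O(\log^3d)$.

Theorem~\ref{thm:clusters} is informative even when $h=0$. For a graph $H$, let $L_H(d)$ be the least order of an $H$-free graph of minimum degree at least $d$. Estimating $L_H$ is the Tur\'an problem for $H$.

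\begin{corollary}\label{cor:free}
Let $H$ be a graph that contains a cycle, and let $\mu_H(d)$ be the supremum of $m(G,r)/n$ over $H$-free graphs of minimum degree at least $d$. For large $d$,
\[
\Omega\Big(\frac1{d^\rho\log d}+\frac1{L_H(d)}\Big)\le\mu_H(d)\le
O\Big(\frac1{d^\rho}+\frac{\log^2d}{L_H(cd)}\Big).
\]
In particular, if $k\ge2$ and $(k,r)\ne(2,2)$, then every $C_{2k}$-free graph of minimum degree $d$ has $m(G,r)=O_k(n/d^\rho)$.
\end{corollary}

Thus the girth $\Omega(\log\log d)$ required in \cite{CFKR} can be lowered to 7 for $r=2$, and to 5 for $r\ge3$. Table~\ref{tab} compares the bounds for $r=2$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
\textbf{Assumption} & \textbf{Previous bound} & \textbf{This paper}\\ \hline
Gap $g$, where $1\le g\le\sqrt d$ & $O(n/d)$ & $O(n/(dg^2))$\\ \hline
Gap at least $\sqrt d$ & $O(n/d)$ & $O(n/d^2)$\\ \hline
Gap $\Omega(d)$ & $O(n/d^{3/2})$ & $O(n/d^2)$\\ \hline
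Girth at least 7 & $O(n\log d/d^2)$ & $O(n/d^2)$\\ \hline
No 4-cycles, gap at least $\log d$ & $O(n/d^{7/4})$ & $O(n/d^2)$\\ \hline
\end{tabular}
\caption{Bounds on $m(G,2)$ for $d$-regular graphs with $n\ge d^2\log^2d$. The gap is $d-\lambda(G)$. The previous bounds are from \cite{ABW,CFKR,Rei}.}
\label{tab}
\end{table}

We do not close the logarithmic gaps, and we do not fully settle the second conjecture of \cite{CFKR}. It is the borderline case $(k,r)=(2,2)$, where with no assumption on expansion we obtain $O(n\log^2d/d^2)$. Applied to incidence graphs, the full conjecture would imply that every finite projective plane is generated, under joins and intersections, by a bounded number of points and lines. We know of no proof of that statement.

\subsection{Overview of proof techniques}

On a tree of degree $h$, suppose that the children of a vertex are active independently with probability $x$. The vertex is then activated with probability about $(hx)^r$, which exceeds $x$ once $x\gg h^{-\rho}$. In \cite{CFKR} this recursion is transferred to a graph by embedding trees in it. A weak expander need not contain suitable trees, so we work with the final active set $A$ instead. Expansion forces $A$ to send many edges to inactive vertices. On the other hand, activations are positively correlated, so a vertex that often has one active neighbor must fairly often have $r$ of them. Weighing these two facts against each other gives Lemma~\ref{lem:amp}: in any graph, if half of the vertices are active with probability at least $x$, then with probability $\Omega(x)$ the set $A$ contains a set whose expansion is only $O(x^{-1/\rho})$.

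Applying this lemma directly with $x\approx h^{-\rho}$ would use about $n/h^\rho$ seeds, which is a factor $d$ more than the middle term of Theorem~\ref{thm:main}. We save this factor by using the lemma at two scales. With $x\approx d^{-\rho}$, it says that about $n/d^\rho$ seeds activate a cluster, in any graph. Either these seeds are contagious, or the cluster is small. In the second case we repeat the argument and find a maximal packing of small clusters. Inside a cluster, $\Omega(d)$ vertices can be activated per seed. We therefore activate each cluster as a whole with probability about $h^{-\rho}$, and apply the lemma again.

For Theorem~\ref{thm:clusters} we need to activate large clusters more cheaply. If all balls of radius $O(\log d)$ are sparse, then adjacent vertices are only weakly correlated during the first $O(\log d)$ steps, and random seeds activate a constant fraction of the graph. Otherwise there is a cluster on $d^{O(\log d)}$ vertices. It contains a cluster with expansion $\Omega(d/\log^2d)$, which is far more than Theorem~\ref{thm:main} needs.

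The lower bounds come from random regular graphs and their Cartesian products.

\subsection{Related work}

The critical size of a random seed set was found by Balogh and Pittel \cite{BP} for random regular graphs, and by Janson, {\L}uczak, Turova and Vallier \cite{JLTV} for $G(n,d/n)$. Feige, Krivelevich and Reichman \cite{FKR} showed that the smallest contagious set in $G(n,d/n)$ has size $\Theta(n/(d^\rho\log d))$. Guggiola and Semerjian \cite{GS} studied random regular graphs by the cavity method. For other deterministic bounds see \cite{FPR} on dense graphs, \cite{GR} on thresholds proportional to the degree, and \cite{Zeh} on a variant of the process in expanders. Hardness results for approximating the minimum number of seeds appear in \cite{Chen,CNW}.

For bond percolation, Diskin, Erde, Kang and Krivelevich \cite{DEKK} showed that very mild edge expansion already yields the giant component of a random graph. Corollary~\ref{cor:gap} is a statement of the same kind, but here a polynomial amount of expansion is necessary.

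Several of our tools have precedents. Lemma~\ref{lem:vertex} is a consequence of Harris's inequality \cite{Har}; for $r=2$ a sharper inequality of this type is due to Gladkov \cite{Gla}. The level sets in Lemma~\ref{lem:amp} are used as in proofs of Cheeger's inequality. Lemma~\ref{lem:extract} is a standard way of finding an expanding subgraph \cite{KS,Tom}. The covariance estimate in Lemma~\ref{lem:local} is a finite version of the known spectral bound on correlations in factors of i.i.d.\ processes \cite{BSV,LN}.

\section{Preliminaries and notation}

We write $|F|$ for the number of vertices of a graph $F$, $e(B)$ for the number of edges inside a set $B$, and $\deg_B(v)=|N(v)\cap B|$. A set $A$ is \emph{closed} if $\deg_A(v)<r$ for all $v\notin A$. Thus $\cl S$ is the smallest closed set containing $S$. Anything that $S$ activates in a subgraph of $G$ it also activates in $G$.

If a graph has no subgraph of minimum degree at least $D$, then repeatedly deleting a vertex of degree less than $D$ gives an orientation with all out-degrees less than $D$. In particular, the average degree is at most $2D$.

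\begin{lemma}[\cite{ABW,Rei}]\label{lem:basic}
A graph $F$ of minimum degree at least $D$ has a contagious set of size at most $r|F|/(D+1)$, and one can be found in expected polynomial time.
\end{lemma}

The next lemma is the isoperimetric form of an observation in \cite{CFKR}.

\begin{lemma}\label{lem:closed}
If $h(G)\ge h>r-1$ and $A\ne V$ is closed, then $|A|\le n/2$ and $|A|\le rn/h$.
\end{lemma}

\begin{proof}
We have $e(A,V\setminus A)\le(r-1)|V\setminus A|$. Since $h>r-1$, this forces $|V\setminus A|>n/2$. Hence $h|A|\le e(A,V\setminus A)\le rn$.
\end{proof}

In a $d$-regular graph, every set $B$ satisfies $e(B,V\setminus B)\ge(d-\lambda_2)|B|(1-|B|/n)$; see \cite[Chapter 9]{AS}. This gives the bound $h(G)\ge(d-\lambda_2)/2$ quoted above. It also gives
\begin{equation}\label{eq:mix}
\frac{2e(B)}{|B|}\le\lambda(G)+\frac{d|B|}n .
\end{equation}

A \emph{monotone random set} is a random set of vertices that is an increasing function of finitely many independent $0/1$ variables. Harris's inequality \cite{Har} says that increasing events in such a space satisfy $\Pr(\bigcap_iE_i)\ge\prod_i\Pr(E_i)$.

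Finally, if $Z$ is a sum of independent variables with values in $[0,M]$, then $\E e^{Z/M}\le e^{(e-1)\E Z/M}$. By Markov's inequality, for $0<\delta<1$,
\begin{equation}\label{eq:tail}
\Pr\big(Z\ge2\E Z+M\ln(1/\delta)\big)\le\delta .
\end{equation}

\section{Closures of random sets}

We start with an estimate at a single vertex.

\begin{lemma}\label{lem:vertex}
Let $A$ be a monotone random set and let $v$ be a vertex. Put $q=\Pr(\deg_A(v)\ge r)$, and for $u\in N(v)$ put $a_u=\Pr(u\in A,\ \deg_A(v)<r)$.
\begin{enumerate}
\item After omitting at most $r-1$ of its terms, the sum $\sum_ua_u$ is at most $2r^2q^{1/r}$.
\item If $a_u\ge a$ for at least $k\ge2r$ neighbors $u$, then $q\ge(ka/(4r^2))^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=rq^{1/r}$, and call $X\subseteq N(v)$ \emph{heavy} if $\sum_{u\in X}a_u>t$. Since
\[
\sum_{u\in X}a_u=\E\big[|A\cap X|\cdot\mathbf 1_{\{\deg_A(v)<r\}}\big]\le r\Pr(A\cap X\ne\emptyset),
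\]
a heavy set meets $A$ with probability greater than $q^{1/r}$. If there were $r$ disjoint heavy sets, then by Harris's inequality $A$ would meet all of them with probability greater than $q$. This contradicts the definition of $q$.

It follows that at most $r-1$ terms exceed $t$. Omit them, and collect the other terms greedily into groups with sums in $(t,2t]$. There are at most $r-1$ groups, and the leftover terms sum to at most $t$. The total is less than or equal to $2rt$, which proves item 1. In the setting of item 2, at least $k/2$ of the terms not omitted are at least $a$, so $ka/2\le2r^2q^{1/r}$.
\end{proof}

The following lemma is our main tool. It makes no assumption on the graph. From now on,
\[
K=28r^2 .
\]

\begin{lemma}\label{lem:amp}
Let $G$ be a graph on $n$ vertices and let $0<x\le1$. Let $A$ be a monotone random set that is always closed, and suppose that $\Pr(v\in A)\ge x$ for at least $n/2$ vertices $v$. Then with probability at least $x/4$ there is a set $B\subseteq A$ with
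\[
e(B,V\setminus B)<Kx^{-1/\rho}|B| .
\]
\end{lemma}

\begin{proof}
The probabilities $\theta_v=\Pr(v\in A)$ may vary greatly from vertex to vertex, and we compensate with weights. Let
\[
W=x^{-1/\rho},\qquad w_v=\max(\theta_v,x)^{-1/\rho},\qquad g_v=w_v\theta_v,\qquad\Phi=\sum_vg_v .
\]
As functions of $\theta_v$, the weight $w_v\le W$ is nonincreasing and $g_v\le1$ is nondecreasing. Since $1-1/\rho=1/r$, we have $g_v=\theta_v^{1/r}$ whenever $\theta_v\ge x$. Using also $x^{-1/r}\le W$, we obtain
\begin{equation}\label{eq:Phi}
nx^{1/r}\le2\Phi,\qquad n\le2W\Phi,\qquad\sum_v\theta_v^{1/r}\le\Phi+nx^{1/r}\le3\Phi .
\end{equation}
Put $a_{vu}=\Pr(u\in A,\ v\notin A)$. We estimate in two ways the quantity
\[
Q=\sum_v\sum_{u\in N(v)}w_ua_{vu}.
\]

\emph{Upper bound.} Fix $v$. Since $A$ is closed, in the notation of Lemma~\ref{lem:vertex} we have $a_{vu}\le a_u$ and $q\le\theta_v$. Each of the at most $r-1$ neighbors omitted in that lemma contributes $w_ua_{vu}\le g_u\le1$. For the other neighbors we use $w_u\le W$. By (\ref{eq:Phi}),
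\begin{equation}\label{eq:Qup}
Q\le(r-1)n+2r^2W\sum_v\theta_v^{1/r}\le\big(2(r-1)+6r^2\big)W\Phi<7r^2W\Phi .
\end{equation}

\emph{Lower bound.} Let $f(v)=w_v\mathbf 1_{\{v\in A\}}$. For an edge $uv$ with $\theta_u\le\theta_v$,
\[
\E|f(u)-f(v)|=w_ua_{vu}+w_va_{uv}+(w_u-w_v)\Pr(u,v\in A).
\]
Because $g_u\le g_v$, the last term is at most
\[
(w_u-w_v)\theta_u=g_u-w_v\theta_u\le w_v(\theta_v-\theta_u)\le w_va_{uv}.
\]
Summing over the edges gives $\E\sum_{uv\in E}|f(u)-f(v)|\le2Q$.

Let $\mathcal E$ be the event in the statement, and suppose that $\Pr(\mathcal E)<x/4$. For $s\ge0$, the level set $B_s=\{v:f(v)>s\}$ is a subset of $A$. So when $\mathcal E$ fails,
\[
\sum_{uv\in E}|f(u)-f(v)|=\int_0^\infty e(B_s,V\setminus B_s)\,ds\ge KW\int_0^\infty|B_s|\,ds=KW\sum_vf(v).
\]
The sum $\sum_vf(v)$ has expectation $\Phi$ and never exceeds $nW$. The event $\mathcal E$ therefore contributes at most $nWx/4=nx^{1/r}/4\le\Phi/2$ to this expectation. Hence $2Q\ge KW\Phi/2$, that is, $Q\ge7r^2W\Phi$. This contradicts (\ref{eq:Qup}).
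\end{proof}

\begin{corollary}\label{cor:dense}
Let $F$ be a graph of minimum degree at least $D\ge2K$. There is a set of $O(|F|/D^\rho+\log D)$ seeds that activates all vertices of some subgraph of minimum degree at least $D/4$.
\end{corollary}

\begin{proof}
Put each vertex in $S$ independently with probability $x=(2K/D)^\rho$, and apply Lemma~\ref{lem:amp} to $A=\cl S$. With probability at least $x/4$, some $B\subseteq\cl S$ sends fewer than $D|B|/2$ edges to its complement. Then $B$ induces average degree greater than $D/2$, so it contains a subgraph of minimum degree at least $D/4$. By (\ref{eq:tail}), $|S|\le2x|F|+\ln(8/x)$ except with probability $x/8$. Both events thus hold with probability at least $x/8$.
\end{proof}

\section{Contagious sets in weak expanders}

The next proposition says that expansion $h$ divides the cost of activating the clusters by about $h^\rho$. It is used for both of our upper bounds.

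\begin{proposition}\label{pro:global}
Let $G$ have minimum degree at least $d\ge2$, and let $h(G)\ge h\ge0$. Suppose that $\sum_im(F_i,r)\le\Lambda$ for every family of vertex-disjoint subgraphs $F_i$ of minimum degree at least $d/128$. Then
\[
m(G,r)=O\Big(\frac n{d^\rho}+\frac\Lambda{(1+h)^\rho}+\log^2d\Big).
\]
\end{proposition}

\begin{proof}
We may assume that $\Lambda\le n$. The second term is then dominated by the first already at $h=d$, so we may assume that $h\le d$. The hypothesis gives $m(G,r)\le\Lambda$, which suffices when $h<64K$. So assume that $64K\le h\le d$.

\emph{Step 1: finding cheap clusters.} Let $F$ be any subgraph of minimum degree at least $d/8$. By Corollary~\ref{cor:dense}, some $O(n/d^\rho+\log d)$ seeds activate a subgraph $F'\subseteq F$ of minimum degree at least $d/32$. If these seeds are contagious in $G$, we are done. Otherwise $|F'|\le rn/h$ by Lemma~\ref{lem:closed}. Applying Corollary~\ref{cor:dense} to $F'$, we find a subgraph of $F'$ of minimum degree at least $d/128$ that is activated by at most
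\[
M=O\Big(\frac n{h\,d^\rho}+\log d\Big)
\]
seeds. Call a set of vertices a \emph{block} if it induces minimum degree at least $d/128$ and can be activated in $G$ by at most $M$ seeds. We may now assume that every subgraph of minimum degree at least $d/8$ contains a block.

\emph{Step 2: seeding blocks at random.} Let $C_1,\dots,C_k$ be a maximal family of disjoint blocks. Let $S_i$ be a smallest set with $C_i\subseteq\cl{S_i}$. Then $|S_i|\le M$, and
\[
\sum_i|S_i|\le\sum_im(G[C_i],r)\le\Lambda .
\]
Put $x=(K/h)^\rho\le1/64$, and select each index $i$ independently with probability $2x$. Let $S$ be the union of the selected sets $S_i$, and let $A=\cl S$. This is a closed monotone random set.

We claim that $\Pr(v\in A)\ge x$ for at least $n/2$ vertices. For vertices of $C=\bigcup_iC_i$ this probability is at least $2x$. By maximality, $U=V\setminus C$ contains no subgraph of minimum degree at least $d/8$, so it induces average degree at most $d/4$. Hence at least half of the vertices of $U$ have at least $d/2$ neighbors in $C$. Let $v$ be one of them, and suppose that $\Pr(v\in A)<x$. Then $\Pr(u\in A,\ v\notin A)\ge x$ for each neighbor $u\in C$. Since $A$ is closed, item 2 of Lemma~\ref{lem:vertex} gives
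\[
\Pr(v\in A)\ge\Big(\frac{dx}{8r^2}\Big)^r=x\Big(\frac{Kd}{8r^2h}\Big)^r\ge x,
\]
a contradiction. This proves the claim.

\emph{Step 3: activating the graph.} By Lemma~\ref{lem:amp}, with probability at least $x/4$ some $B\subseteq A$ has $e(B,V\setminus B)<h|B|$. Such a set has more than $n/2$ vertices, and then $A=V$ by Lemma~\ref{lem:closed}. By (\ref{eq:tail}), except with probability $x/8$,
\[
|S|\le4x\Lambda+M\ln(8/x)=O\Big(\frac\Lambda{h^\rho}+\frac{n\log h}{h\,d^\rho}+\log d\log h\Big).
\]
So with probability at least $x/8$ the set $S$ is contagious and has the required size.
\end{proof}

We now prove Theorem~\ref{thm:main}.

\begin{proof}
By Lemma~\ref{lem:basic}, Proposition~\ref{pro:global} applies with $\Lambda=128rn/d$. This gives the bound.

For the algorithm, use Lemma~\ref{lem:basic} if $\min(h,d)<64K$. Otherwise build the blocks one at a time as in Step 1. Subgraphs of a given minimum degree are found by repeatedly deleting vertices of smaller degree. Take for $S_i$ the smaller of the set found in Step 1 and the set given by Lemma~\ref{lem:basic} for $G[C_i]$. Each random experiment in Corollary~\ref{cor:dense} and Proposition~\ref{pro:global} succeeds with probability $\Omega(d^{-2})$. Its success can be checked in polynomial time, so we repeat it until it succeeds.
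\end{proof}

\section{Contagious sets in graphs with few clusters}

We first treat graphs that have no dense subgraph of small radius. For $X\subseteq V(F)$, let $\vol_F(X)$ be the sum of the degrees in $F$ of the vertices of $X$. In this section $\epsilon=2^{-16}$.

\begin{lemma}\label{lem:local}
Let $F$ have minimum degree at least $D>65r^2$, and let $T=\lceil32\log D\rceil$. Suppose that no ball of radius $T$ in $F$ contains a subgraph of minimum degree at least $\epsilon D$. Then there is a nonempty set $S$ with
\[
|S|=O\big(\vol_F(\cl S)/D^{\rho+1}\big).
\]
\end{lemma}

\begin{proof}
Put each vertex in $S=A_0$ independently with probability $p=(65r^2/D)^\rho\ge D^{-2}$, and let $\theta_t(v)=\Pr(v\in A_t)$. Let $\vec E$ be the set of ordered pairs of adjacent vertices, so that $|\vec E|=\vol_F(V(F))$. Each coordinate of a uniformly random pair in $\vec E$ has distribution $\pi(v)=\deg(v)/|\vec E|$.

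\emph{Choosing a time.} The numbers $\sum_v\pi(v)\log(\theta_{t+1}(v)/\theta_t(v))$, for $0\le t<T$, are nonnegative and sum to at most $\log(1/p)\le2\log D$. Fix $t<T$ for which this number is at most $1/16$, and write $\theta=\theta_{t+1}$. By Markov's inequality,
\begin{equation}\label{eq:slow}
\pi\{u:\theta_t(u)<\theta(u)/2\}\le1/16 .
\end{equation}

\emph{Adjacent vertices are weakly correlated.} Let $y$ be a real vector supported on a ball of radius $T$. Orient the edges inside the ball with all out-degrees at most $\epsilon D$, and for each arc $u\to v$ use $2y_uy_v\le\epsilon^{-1/2}y_u^2+\epsilon^{1/2}y_v^2$. This gives
\begin{equation}\label{eq:ball}
\sum_{(v,u)\in\vec E}y_vy_u\le2\sqrt\epsilon\sum_v\deg(v)\,y_v^2 .
\end{equation}
Let $f_v=\mathbf 1_{\{v\in A_{t+1}\}}/\sqrt{\theta(v)}$, so that $\E f_v^2=1$. Expand $f_v=\sum_Z\hat f_v(Z)\chi_Z$ in the orthonormal basis
\[
\chi_Z=\prod_{z\in Z}\frac{\mathbf 1_{\{z\in S\}}-p}{\sqrt{p(1-p)}},\qquad Z\subseteq V(F).
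\]
The variable $f_v$ depends only on the seeds within distance $T$ of $v$. So if $z\in Z$, the vector $(\hat f_v(Z))_v$ is supported on the ball of radius $T$ around $z$. Summing (\ref{eq:ball}) over all nonempty $Z$ gives
\[
\sum_{(v,u)\in\vec E}\Cov(f_v,f_u)\le2\sqrt\epsilon\,|\vec E|=2^{-7}|\vec E| .
\]
These covariances are nonnegative by Harris's inequality, so at most a fraction $1/16$ of them exceed $1/8$. All other pairs satisfy
\begin{equation}\label{eq:cov}
\Pr(u,v\in A_{t+1})\le\theta(u)\theta(v)+\tfrac18\sqrt{\theta(u)\theta(v)} .
\end{equation}

\emph{Many vertices are activated.} Suppose that $\pi\{v:\theta(v)>1/8\}\le1/8$. Call a pair $(v,u)\in\vec E$ \emph{good} if it satisfies (\ref{eq:cov}) and
\[
\theta(u)\ge\theta(v),\qquad\theta_t(u)\ge\theta(u)/2,\qquad\theta(v)\le1/8 .
\]
At least half of all pairs have $\theta(u)\ge\theta(v)$. By (\ref{eq:slow}), the fraction of good pairs is therefore at least $\frac12-\frac1{16}-\frac1{16}-\frac18=\frac14$. So some vertex $v$ has at least $D/4$ neighbors $u$ for which $(v,u)$ is good. For each of them, (\ref{eq:cov}) gives $\Pr(u,v\in A_{t+1})\le\theta(u)/4$, and hence
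\[
\Pr\big(u\in A_t,\ \deg_{A_t}(v)<r\big)\ge\Pr(u\in A_t,\ v\notin A_{t+1})\ge\frac{\theta(u)}2-\frac{\theta(u)}4\ge\frac{\theta(v)}4 .
\]
Item 2 of Lemma~\ref{lem:vertex}, applied to $A_t$, now gives $\theta(v)\ge(D\theta(v)/(64r^2))^r$. Equivalently, $\theta(v)\le(64r^2/D)^\rho$. This is impossible, because $\theta(v)\ge p$.

We conclude that $\pi\{v:\theta(v)>1/8\}>1/8$, and so $\E\vol_F(\cl S)\ge|\vec E|/64$. Also $\E|S|\le p|\vec E|/D$. Thus $(65p/D)\vol_F(\cl S)-|S|$ has positive expectation. Any $S$ for which it is positive is nonempty and satisfies the lemma.
\end{proof}

When there is a dense subgraph of small radius, we pass to an expander inside it.

\begin{lemma}\label{lem:extract}
A graph with $n_0$ vertices and at least $an_0>0$ edges has a subgraph with minimum degree at least $a/2$ and edge expansion at least $a/(4\log n_0)$.
\end{lemma}

\begin{proof}
Let $\gamma=1/\log n_0\le1$, and let $X$ be a nonempty set maximizing $e(X)/|X|^{1+\gamma}$. Since $n_0^\gamma=2$, we have $e(X)/|X|\ge a/2$. Let $B\subseteq X$ with $b=|B|/|X|\le1/2$. By maximality,
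\[
e(X\setminus B)\le(1-b)e(X)\qquad\text{and}\qquad e(B)\le2^{-\gamma}b\,e(X).
\]
When $B$ is a single vertex, the first inequality shows that its degree in $X$ is at least $e(X)/|X|\ge a/2$. In general, the two inequalities give $e(B,X\setminus B)\ge(1-2^{-\gamma})b\,e(X)\ge\frac\gamma2\cdot\frac a2|B|$.
\end{proof}

\begin{proposition}\label{pro:local}
Let $G$ have minimum degree at least $d\ge2$, and at most $\nu'$ vertex-disjoint subgraphs of minimum degree at least $2^{-19}d$. Then $m(G,r)=O(n/d^\rho+\nu'\log^2d)$.
\end{proposition}

\begin{proof}
The statement is trivial for bounded $d$, so we may assume that $d$ is a large integer. Delete edges for as long as the minimum degree stays at least $d$. This preserves the hypothesis and cannot decrease $m(G,r)$. Every edge now has an endpoint of degree $d$, so $\vol_G(V)\le2dn$. Seed all vertices of degree greater than $d^3$. There are at most $2n/d^2\le2n/d^\rho$ of them.

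We continue in rounds, each of which adds at least one seed, until all vertices are active. At the start of a round, let $F$ be the graph induced by the vertices not activated so far. Its complement is closed, so all degrees in $F$ lie between $D=d/2$ and $d^3$. Let $T=\lceil32\log D\rceil$.

\emph{Case 1: no ball of radius $T$ in $F$ contains a subgraph of minimum degree at least $\epsilon D$.} Add the seeds given by Lemma~\ref{lem:local}. They activate a set $X\subseteq V(F)$, and their number is $O(\vol_G(X)/d^{\rho+1})$.

\emph{Case 2: some ball contains such a subgraph.} This subgraph has $n_0\le2d^{3T}$ vertices, so $\log n_0=O(\log^2d)$. Apply Lemma~\ref{lem:extract} to it with $a=\epsilon D/2$. We get a subgraph, on a vertex set $X$, with minimum degree at least $\epsilon D/4=2^{-19}d$ and with edge expansion $\Omega(d/\log^2d)$, which exceeds $\sqrt d$. Since $1+\rho/2\ge\rho$, Theorem~\ref{thm:main} shows that $X$ can be activated by
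\[
O\big(|X|/d^\rho+\log^2d\big)=O\big(\vol_G(X)/d^{\rho+1}+\log^2d\big)
\]
seeds. Add these seeds.

The sets $X$ of different rounds are disjoint. Hence their volumes sum to at most $2dn$, and Case 2 occurs at most $\nu'$ times. The bound follows.
\end{proof}

We now prove Theorem~\ref{thm:clusters}.

\begin{proof}
Again we may assume that $d$ is large. Let $F_1,F_2,\dots$ be disjoint subgraphs of minimum degree at least $d/128$, and let $\nu_i$ be the maximum number of disjoint clusters of $G$ inside $F_i$. Then $\sum_i\nu_i\le\nu$. Since $2^{-19}d/128=cd$, Proposition~\ref{pro:local} gives $m(F_i,r)=O(|F_i|/d^\rho+\nu_i\log^2d)$. So Proposition~\ref{pro:global} applies with $\Lambda=O(n/d^\rho+\nu\log^2d)$, and the theorem follows.
\end{proof}

\section{Lower bounds for $m(G,r)$}

We need regular graphs that are hard to activate. The first moment argument below is that of \cite{CFKR,FKR}.

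\begin{lemma}\label{lem:random}
There is $k_0\ge36$ such that for every $k\ge k_0$ and every $g$ there are arbitrarily large $k$-regular graphs $R$ with girth at least $g$, with $\lambda(R)\le3\sqrt k$, and with $m(R,r)=\Omega(|R|/(k^\rho\log k))$.
\end{lemma}

\begin{proof}
Fix a large $k$ and $g\ge3$, and sample $R$ from the configuration model on $n\to\infty$ vertices. It is simple and of girth at least $g$ with probability bounded away from zero \cite{Wor}. Conditioned on being simple, it has $\lambda(R)\le3\sqrt k$ with probability $1-o(1)$, by Friedman's theorem \cite{Fri}. It remains to show that the bound on $m(R,r)$ holds with probability $1-o(1)$.

Let $t=\lfloor e^{-8}n/k^\rho\rfloor$, $s=\lfloor t/\ln k\rfloor$, $j=r(t-s)\ge t$ and $y=t/n$. If some $s$ vertices are contagious, then together with the next $t-s$ vertices to be activated they span at least $j$ edges. Since $j\le nk/4$, any $j$ given pairs of vertices are all edges with probability at most $(2k/n)^j$. The probability that some $t$ vertices span $j$ edges is thus at most
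\[
\binom nt\binom{\binom t2}{j}\Big(\frac{2k}n\Big)^j\le\Big(\frac ey\Big)^t(eyk)^j=\big(e^{r+1}y^{r-1}k^r\big)^t\,(eyk)^{-rs}.
\]
Here $y^{r-1}k^r\le e^{-8(r-1)}$. For large $k$ we also have $eyk\ge k^{-2}$, so $(eyk)^{-rs}\le e^{2rt}$. The probability is therefore at most $e^{(9-5r)t}=o(1)$.
\end{proof}

We also use the following theorem of Tikhomirov and Youssef \cite{TY}. For fixed $\alpha>0$ and $N^\alpha\le D\le N/2$, a uniformly random $D$-regular graph on $N$ vertices has $\lambda=O_\alpha(\sqrt D)$ with probability tending to 1 as $N\to\infty$.

We now prove Theorem~\ref{thm:lower}.

\begin{proof}
It suffices to attain the larger of the two terms in the statement.

Suppose that the first term is the larger. Take $G$ from Lemma~\ref{lem:random} with $k=d$. Its gap is at least $d-3\sqrt d\ge2h$. By (\ref{eq:mix}), every cluster has at least $cn/2$ vertices, so $\nu\le n/L$ for large $n$.

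Now suppose that the second term is the larger, so that $L(1+h)^\rho\le d^\rho\log d$. Then $L\le d^2\log d$ and $h\le\sqrt d\log d$. Let
\[
k=\max(k_0,\lceil4h\rceil)=o(d),\qquad N=2\lceil2L/c\rceil .
\]
Let $R$ be a $k$-regular graph from Lemma~\ref{lem:random}. By \cite{TY} with $\alpha=1/3$, there is a $(d-k)$-regular graph $F$ on $N$ vertices with $\lambda(F)=O(\sqrt d)$. Let $G$ be the Cartesian product of $F$ and $R$. That is, each vertex of $R$ is replaced by a copy of $F$, and corresponding vertices of adjacent copies are joined. Then $G$ is $d$-regular and $n=N|R|$.

The eigenvalues of $G$ are the sums of an eigenvalue of $F$ and an eigenvalue of $R$. Hence
\[
\lambda(G)\le\max\big(d-k+3\sqrt k,\ \lambda(F)+k\big)\le d-k/2\le d-2h .
\]

A cluster of $G$ meets some copy of $F$ in a set that induces minimum degree at least $cd-k\ge cd/2$. By (\ref{eq:mix}) applied to $F$, this set has at least $cN/4\ge L$ vertices. So $\nu\le n/L$.

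Finally, if $A$ is closed in $R$, then $V(F)\times A$ is closed in $G$. Indeed, for $y\notin A$ the vertex $(z,y)$ has exactly $\deg_A(y)$ neighbors in $V(F)\times A$. So every contagious set of $G$ projects onto a contagious set of $R$, and
\[
m(G,r)\ge m(R,r)=\Omega\Big(\frac{n/N}{k^\rho\log k}\Big)=\Omega\Big(\frac{n/L}{(1+h)^\rho\log(2+h)}\Big).\qedhere
\]
\end{proof}

It remains to prove Corollary~\ref{cor:free}.

\begin{proof}
In an $H$-free graph of minimum degree at least $d$, every cluster has at least $L_H(cd)$ vertices, so $1\le\nu\le n/L_H(cd)$. The upper bound is now Theorem~\ref{thm:clusters} with $h=0$.

For the lower bound, the graphs of Lemma~\ref{lem:random} with $k=d$ and girth greater than $|H|$ are $H$-free, and they give the first term. An $H$-free graph of minimum degree at least $d$ on $L_H(d)$ vertices needs at least one seed, which gives the second.

By the theorem of Bondy and Simonovits \cite{BS}, a $C_{2k}$-free graph on $s$ vertices has $O_k(s^{1+1/k})$ edges. Hence $L_{C_{2k}}(cd)=\Omega_k(d^k)$. The last assertion follows, because $k>\rho$ unless $k=r=2$.
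\end{proof}

\end{document}
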